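\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\low}{low}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-main}{Theorem~\ref{thm: main}}
\newtheorem*{thm-criterion}{Theorem~\ref{thm: criterion}}
\newtheorem*{thm-parabolic}{Theorem~\ref{thm: parabolic}}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}
\newtheorem*{ex-GBS}{Example~\ref{ex: GBS}}

\begin{document}

\title[Train tracks in infinite dimension]{Train track representatives in deformation spaces of infinite dimension}
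\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Train tracks, deformation spaces, Lipschitz metric, generalized Baumslag-Solitar groups}

\begin{abstract}
We prove that every irreducible automorphism of a nonsolvable generalized Baumslag-Solitar group has a train track representative. The same holds in every deformation space of locally finite irreducible $G$-trees with finitely generated abelian vertex stabilizers. These spaces may have infinite dimension. We replace cocompactness by a uniform form of irreducibility and a quantitative descent for the displacement function. We also show that the train track theorem fails in general deformation spaces, by constructing a $3$-generated group with an irreducible automorphism of transcendental growth rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated group, $\D$ a deformation space of irreducible $G$-trees, and $\PD$ its projectivization. Meinert \cite{Me15} equipped $\PD$ with the asymmetric Lipschitz pseudometric $d_{Lip}$, which is invariant under the stabilizer $\Out_\D(G)$ of $\D$ in $\Out(G)$. He proved that irreducible automorphisms have train track representatives, provided that $\PD$ has finitely many $\Out_\D(G)$-orbits of simplices. This extends the theorem of Bestvina-Handel \cite{BH92} for free groups; other extensions are \cite{CT94}, \cite{Sy04}, and \cite{FM15}. For a \emph{generalized Baumslag-Solitar (GBS) group}, the fundamental group of a finite graph of infinite cyclic groups, Meinert's theorem applies when there is no subgroup $\BS(1,n)$ with $n\geq2$.

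Without that assumption $\PD$ can have infinite dimension, because the quotient graphs can have arbitrarily many vertices of valence 2. For instance, in
\begin{equation}\label{eq: Lyman}
\langle a,s,t\mid sas^{-1}=tat^{-1}=a^2\rangle
\end{equation}
the stable letter $s$ may be replaced by $t^{k-1}s$, and the corresponding loop can then be expanded into $k$ edges. Lyman \cite{Ly22} constructed relative train track maps on graphs of groups under either of two hypotheses that keep such vertices under control. Neither holds for \eqref{eq: Lyman}, and Lyman asks for an example in which these vertices do proliferate in the Bestvina-Handel algorithm. Bouette \cite{Bo16} treated the groups $\BS(p,pn)$ in a different deformation space. Papin \cite{Pa22a,Pa22b} developed the theory of fully irreducible automorphisms of GBS groups under the assumption that train track representatives exist, and records their existence as an open problem.

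\subsubsection*{Train track representatives}

Our main result solves this problem. The terminology is recalled in Section~\ref{sec: spaces}.

\begin{thm-main}
Let $\PD$ be a projectivized deformation space of irreducible $G$-trees. Suppose that
\begin{itemize}
\item[$(a)$] $\PD$ is finite-dimensional, or
\item[$(b)$] the trees in $\PD$ are locally finite and have finitely generated abelian vertex stabilizers.
\end{itemize}
Then every irreducible automorphism $\Phi\in\Out_\D(G)$ is represented by a train track map $f\colon T\to T\Phi$. The tree $T$ minimizes the displacement of $\Phi$, and $f$ can be chosen to map vertices to vertices after a subdivision of $T$.
\end{thm-main}

Case $(a)$ contains Meinert's theorem. It is the situation for which the algorithm of \cite{BH92} is designed, and we include it because it needs no separate proof. The new content is case $(b)$.

\begin{ex-GBS}
Every irreducible automorphism of a nonsolvable GBS group is represented by a train track map. The same is true for fundamental groups of finite graphs of groups with all vertex and edge groups $\Z^n$ and irreducible Bass-Serre tree. In particular, the train track hypothesis can be deleted from Papin's theorem on strongly contracting axes \cite[Theorem~1]{Pa22b}.
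\end{ex-GBS}

\subsubsection*{Uniform irreducibility}

We call $\Phi$ \emph{uniformly irreducible} if there is an $N$ such that, for every representative $f$ of $\Phi$ on every tree $T\in\D$ and every hyperbolic axis $A\subset T$, the translates of $A,f(A),\dots,f^N(A)$ cover $T$. Under $(a)$ or $(b)$, irreducibility implies uniform irreducibility (Theorem~\ref{thm: uniform}); in case $(b)$ the bound comes from the Cayley-Hamilton theorem. The rest of the proof does not use commutativity:

\begin{thm-criterion}
If $\PD$ is finite-dimensional or consists of locally finite trees, then the conclusions of Theorem~\ref{thm: main} hold for every uniformly irreducible automorphism.
\end{thm-criterion}

To prove this we fix $T_0\in\PD$ and minimize
$$d_{Lip}(T,T\Phi)+\varepsilon\, d_{Lip}(T_0,T).$$
The second term confines a minimizing sequence to a finite-dimensional skeleton. On the other hand, it does not increase when we fold edges that lie in the same $G$-orbit. Thanks to this asymmetry, a single small value of $\varepsilon$ controls all iterates of $\Phi$.

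\subsubsection*{A parabolic irreducible automorphism}

Some hypothesis on $\D$ is needed. Define the \emph{growth rate} of $\Phi$ by $\log\theta(\Phi)=\lim_n\frac1n d_{Lip}(T,T\Phi^n)$.

\begin{thm-parabolic}
There are a $3$-generated group $G$, a deformation space $\D$ of irreducible $G$-trees with nilpotent vertex stabilizers, and $\Phi\in\Out_\D(G)$ such that all positive powers of $\Phi$ are irreducible and $\theta(\Phi)$ is transcendental. This automorphism is parabolic and has neither a train track nor a relative train track representative in $\D$.
\end{thm-parabolic}

The Bestvina-Handel algorithm cannot terminate for this automorphism, so it is an example of the kind requested in \cite{Ly22}. Its trees are not locally finite. We do not know whether local finiteness alone suffices in Theorem~\ref{thm: main}, and we do not construct relative train track maps for reducible automorphisms.

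\begin{rem}
Finding train tracks by minimizing displacement is due to Bestvina \cite{Be11}, and Proposition~\ref{prop: descent} is a quantitative form of his perturbation argument. The penalty term is borrowed from Ekeland's variational principle \cite{Ek74}. Folding along the forward orbit of an illegal turn comes from \cite{BH92}. Lemma~\ref{lem: ramps} and the subgroups $E_H(K)$ of Section~\ref{sec: factors} are modeled on the invariants of deformation spaces in \cite[Section~4]{GL07}. Automorphisms with exotic growth in the word metric were constructed, by other methods, by Coulon \cite{Co22}.
\end{rem}

\noindent\textbf{Structure of this paper}\quad Section~\ref{sec: spaces} fixes notation and describes the shape of the quotient graphs. Section~\ref{sec: uniform} establishes uniform irreducibility. Section~\ref{sec: displacement} treats displacement functions and constructs train track maps. Section~\ref{sec: example} contains the counterexample.

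\section{Deformation spaces of $G$-trees}
\label{sec: spaces}

We follow the conventions of \cite{Me15}; see also \cite{GL07}. Throughout, $\D$ is a deformation space of irreducible $G$-trees. Its elements are the minimal metric simplicial $G$-trees with a given family of elliptic subgroups, without inversions or redundant vertices. Irreducibility means that some free subgroup of rank 2 acts freely. We identify $\PD$ with the set of trees of covolume 1. It is finite-dimensional if and only if the number of orbits of edges is bounded. If one tree in $\D$ is locally finite then all are, and all their point stabilizers are commensurable.

The fundamental group of the finite graph $G\backslash T$ is the quotient of $G$ by the subgroup generated by the elliptic elements, so it does not depend on $T\in\D$. We write $l_T(g)$ for the translation length and $A_g$ for the axis of a hyperbolic element $g$. The \emph{crossing vector} $c_T(g)$ records how often a fundamental domain of $A_g$ crosses each orbit of edges. A \emph{turn} is a pair of distinct directions at a point. We will often use the following elementary fact.
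\begin{itemize}
\item[$(*)$] If a geodesic crosses an oriented edge $e$ and later the oriented edge $ge$, then $g$ is hyperbolic, and $[x,gx]$ is a fundamental domain of $A_g$ for each $x\in e$.
\end{itemize}

\subsection{The Lipschitz metric}

For $T,T'\in\D$ let $\sigma(T,T')$ be the infimum of the Lipschitz constants of equivariant maps $T\to T'$. On $\PD$ the function $d_{Lip}=\log\sigma$ is nonnegative, invariant under $\Out_\D(G)$, and satisfies the triangle inequality \cite[Section~4]{Me15}. If $f$ is linear on edges, its \emph{tension forest} is the union of the edges of maximal slope, and $Df$ is the induced map on the directions that $f$ does not collapse.

\begin{thm}[{\cite[Section~4.1]{Me15}}]\label{thm: optimal}
For all $T,T'\in\D$ there is an \emph{optimal map} $f\colon T\to T'$. That is, $f$ is equivariant, linear on edges, and $\sigma(T,T')$-Lipschitz, and at each vertex of its tension forest there are two directions of this forest with distinct images under $Df$.
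\end{thm}

If $f\colon T\to T'$ is equivariant and $\lambda$-Lipschitz then $l_{T'}(g)\leq\lambda\, l_T(g)$. For hyperbolic $g$, equality holds if and only if $f|_{A_g}$ is a homothety of ratio $\lambda$, in which case $f(A_g)$ is the axis of $g$ in $T'$.

We call a hyperbolic element $g$ a \emph{candidate} of $T$ if all entries of $c_T(g)$ are at most 2. The next statement is a variant of \cite[Section~4.2]{Me15}.

\begin{cor}\label{cor: candidates}
The number $\sigma(T,T')$ is the maximum of $l_{T'}(g)/l_T(g)$ over all hyperbolic $g$, and the maximum is attained at a candidate of $T$.
\end{cor}

\begin{proof}
The tension forest of an optimal map contains a ray on which the map is injective. Follow it until an orbit of oriented edges is repeated for the first time, and apply $(*)$.
\end{proof}

From now on $\Phi$ is an automorphism of $G$ whose outer class lies in $\Out_\D(G)$, so that $l_{T\Phi}(g)=l_T(\Phi g)$. A \emph{representative} of $\Phi$ on $T$ is an equivariant map $T\to T\Phi$, i.e., a continuous map $f\colon T\to T$ with $f(gx)=\Phi(g)f(x)$. A $G$-invariant subforest is \emph{essential} if it contains an axis. We call $\Phi$ \emph{reducible} if some representative on some $T\in\D$ maps a proper essential $G$-invariant subforest into itself, and \emph{irreducible} otherwise.

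The \emph{displacement function} is $\widetilde\Phi(T)=\log\sigma(T,T\Phi)$, and $\Phi$ is \emph{parabolic} if $\widetilde\Phi$ has no minimum. By submultiplicativity, $\theta(\Phi)=\lim_n\sigma(T,T\Phi^n)^{1/n}$ exists, is independent of $T$, and satisfies $\log\theta(\Phi)\leq\inf\widetilde\Phi$.

\begin{de}[{\cite[Section~5.4]{Me15}}]
Let $f\colon T\to T\Phi$ be an optimal map whose tension forest is $T$. Call a turn \emph{legal} if $Df$ does not identify its two directions. Then $f$ is a \emph{train track map} if it sends edges to paths that take only legal turns, and legal turns to legal turns.
\end{de}

If $f\colon T\to T\Phi$ is a train track map then $T$ minimizes $\widetilde\Phi$ \cite[Section~5.4]{Me15}.

\subsection{Ramps}

Although the quotient graphs may have many vertices, all but boundedly many of them are of one kind.

\begin{lem}\label{lem: ramps}
There is an integer $B=B(\D)$ with the following property. For every $T\in\D$, some set of vertices, called \emph{corners}, cuts $G\backslash T$ into at most $B$ oriented arcs, called \emph{ramps}, such that the following holds. If $x\in T$ projects to the interior of a ramp, then exactly one direction at $x$ points \emph{upward}, i.e., along the orientation, and $G_x$ is transitive on the remaining, \emph{downward}, directions.
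\end{lem}

\begin{proof}
A maximal elliptic subgroup is a vertex stabilizer in every tree of $\D$, so there are finitely many conjugacy classes of them. If $G_v$ fixes no edge, it is maximal elliptic and determines $v$. Hence the number of orbits of such vertices is bounded. By minimality, they include all vertices of valence 1 in $G\backslash T$. As the Betti number is fixed, the sum of the valences of the vertices of valence at least 3 is bounded as well. Cutting at all these vertices, or at an arbitrary vertex if there are none, leaves boundedly many arcs.

If $v$ lies over an interior vertex of such an arc then $G_v$ fixes exactly one edge at $v$, because $v$ is not redundant. Say that $v$ points along this edge. If the two endpoints of an edge $e$ point toward each other, then $G_e$ is maximal elliptic with fixed set $e$. So this happens for boundedly many orbits of edges. Along an arc, these edges alternate with the edges whose endpoints point away from each other. Cutting also at the endpoints of both kinds of edges gives the ramps.
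\end{proof}

We fix such a decomposition for each $T$ and also use the word corner for lifts of corners. There are at most $2B$ directions at corners of $G\backslash T$. A geodesic that moves down a ramp cannot turn around before it reaches the bottom. Therefore \emph{a line that crosses an edge of a ramp also crosses all lower edges of that ramp}.

\subsection{Folding turns}
\label{sec: folding}

A \emph{folding function} on $T\in\D$ is a $G$-invariant function $\omega\geq0$ on the turns at vertices that takes finitely many values, all less than a third of the shortest edge length, and satisfies
$$\omega(d,d'')\geq\min\{\omega(d,d'),\omega(d',d'')\}.$$
For each turn $(d,d')$, identify the initial segments of length $\omega(d,d')$ in the directions $d$ and $d'$. The result is a $G$-tree $T^\omega$ with an equivariant map $\pi\colon T\to T^\omega$ that is isometric on edges and does not affect their middle thirds. We record three properties.
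\begin{itemize}
\item[(F1)] $l_{T^\omega}(g)=l_T(g)-2\sum\omega(d,d')$, where the sum runs over the turns taken by a fundamental domain of $A_g$.
\item[(F2)] The minimal subtree of $T^\omega$ lies in $\D$, since collapsing the folded segments gives an equivariant map back to $T$. It is obtained by deleting the segment common to all directions at each vertex where $\omega$ is positive on all turns. If there is no such vertex, $T^\omega$ is minimal.
\item[(F3)] If $\omega$ vanishes on all turns at $v$ whose directions lie in different orbits, then passing from $T$ to $T^\omega$ does not change the metric quotient graph near $v$.
\end{itemize}

\section{Uniform irreducibility}
\label{sec: uniform}

\begin{de}\label{de: uniform}
The automorphism $\Phi$ is \emph{uniformly irreducible} if there is an $N$ such that
$$T=\bigcup_{j=0}^N G\cdot f^j(A_g)$$
for every $T\in\D$, every representative $f$ of $\Phi$ on $T$, and every hyperbolic $g\in G$.
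\end{de}

\begin{thm}\label{thm: uniform}
If $\PD$ is finite-dimensional, or consists of locally finite trees with finitely generated abelian vertex stabilizers, then every irreducible automorphism is uniformly irreducible.
\end{thm}

\subsection{Chains of cores}

A \emph{core} in $T\in\D$ is a nonempty $G$-invariant union of axes, and a \emph{factor} is the stabilizer $H$ of a component $Z$ of a core. Then $Z$ is the minimal $H$-invariant subtree and $H\backslash Z$ is a subgraph of groups of $G\backslash T$. Automorphisms that preserve $\D$ take factors to factors. A \emph{$\Phi$-chain} is a sequence of cores $Y_0\subseteq\dots\subseteq Y_N$ in one tree such that $\Phi$ maps the stabilizer of each component of $Y_i$ into the stabilizer of a component of $Y_{i+1}$.

\begin{lem}\label{lem: chains}
\begin{enumerate}
\item If the lengths of the $\Phi$-chains of proper cores in trees of $\D$ are bounded, then $\Phi$ is uniformly irreducible.
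\item Let $Y\subset T$ be a proper essential $G$-invariant subforest. If $\Phi$ maps the stabilizer of each component of $Y$ into the stabilizer of a component of $Y$, then $\Phi$ is reducible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $T$, $f$, and $g$, let $Y_i$ be the union of all axes contained in $\bigcup_{j\leq i}G\cdot f^j(A_g)$. Since $A_{\Phi\gamma}\subseteq f(A_\gamma)$, we have $A_{\Phi\gamma}\subseteq Y_{i+1}$ whenever $A_\gamma\subseteq Y_i$. If $H$ is the stabilizer of a component of $Y_i$, the minimal subtree of $\Phi(H)$ therefore lies in a component of $Y_{i+1}$. Thus $(Y_i)$ is a $\Phi$-chain, and it reaches $T$ after a bounded number of steps.

(2) For one component $Z$ in each orbit, choose a component $Z'$ that is invariant under $\Phi(G_Z)$. For each vertex $v\in Z$ the elliptic group $\Phi(G_v)$ fixes a vertex of $Z'$. Hence we can define $f$ equivariantly on the vertices of $Y$ so that the vertices of $Z$ go to $Z'$. Extend $f$ equivariantly to the other vertices and linearly over the edges. Then $f(Y)\subseteq Y$.
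\end{proof}

\subsection{Factors with abelian vertex groups}
\label{sec: factors}

In this subsection the trees in $\D$ are locally finite with finitely generated abelian vertex stabilizers. For a subgroup $H\leq G$ let $m(H)$ be the number of $H$-conjugacy classes of maximal elliptic subgroups of $H$. For such a subgroup $K$ put
$$E_H(K)=\langle K\cap hKh^{-1}\mid h\in H\setminus K\rangle.$$
If $H$ is a factor then $K$ is a vertex stabilizer and $K\neq H$, so $E_H(K)$ has finite index in $K$.

We call $H'\leq G$ a \emph{leaf extension} of a nonelliptic subgroup $H$ if $H'=H*_CA$, where $A$ is elliptic, $C\neq A$, and every elliptic subgroup of $H'$ is conjugate in $H'$ into $H$ or $A$.

\begin{lem}\label{lem: leaf}
Let $H'=H*_CA$ be a leaf extension.
\begin{enumerate}
\item If $C$ is not maximal elliptic in $H$, then $m(H')=m(H)+1$.
\item If $C,K_2,\dots,K_m$ represent the conjugacy classes of maximal elliptic subgroups of $H$, then $A,K_2,\dots,K_m$ represent those of $H'$. Moreover, $E_{H'}(A)=E_H(C)$ and $E_{H'}(K_i)=E_H(K_i)$.
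\end{enumerate}
\end{lem}

\begin{proof}
Let $v_H,v_A$ be the base vertices of the Bass-Serre tree of the amalgam. The group $A$ fixes only $v_A$. A maximal elliptic subgroup of $H$ that is not conjugate in $H$ to $C$ fixes only $v_H$. This gives the assertions about conjugacy classes.

Let $\gamma\in H'\setminus A$. The segment $[v_A,\gamma v_A]$ begins with an $A$-translate of $[v_A,hv_A]$ for some $h\in H\setminus C$. As $A$ is abelian, $A\cap\gamma A\gamma^{-1}\leq C\cap hCh^{-1}$. Hence $E_{H'}(A)\leq E_H(C)$.

Let $\gamma\in H'\setminus H$. Then $K_i\cap\gamma K_i\gamma^{-1}$ fixes an edge at $v_H$, so it lies in an $H$-conjugate $C'$ of $C$. By maximality there is an $h\in C'\setminus K_i$. This element centralizes $K_i\cap C'$, whence $K_i\cap C'\leq K_i\cap hK_ih^{-1}$. Hence $E_{H'}(K_i)\leq E_H(K_i)$. The reverse inclusions are clear.
\end{proof}

For a factor $H$, let $b(H)$ be the rank of the free group obtained by killing its elliptic elements, and let $\kappa(H)=(b(H),m(H))$. We order these pairs lexicographically.

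\begin{lem}\label{lem: factors}
If $H\leq H'$ are factors then $\kappa(H)\leq\kappa(H')$. If equality holds, each maximal elliptic subgroup $K$ of $H$ lies in a maximal elliptic subgroup $K'$ of $H'$ with $E_{H'}(K')=E_H(K)$.
\end{lem}

\begin{proof}
Let $H$ be the stabilizer of the component $Z$ of a core in $T$, and let $Z'\supseteq Z$ be the minimal $H'$-invariant subtree of $T$. The graph $H'\backslash Z'$ is finite because $H'$ is finitely generated. Distinct translates of $Z$ are disjoint, so $H\backslash Z$ is a subgraph of groups of $H'\backslash Z'$. The two graphs have Betti numbers $b(H)\leq b(H')$. If these agree, the larger graph is obtained from the smaller one by successively attaching leaves. So $H'$ is obtained from $H$ by a sequence of leaf extensions, and Lemma~\ref{lem: leaf} applies.
\end{proof}

\subsection{Bounding the length of chains}

\begin{proof}[Proof of Theorem~\ref{thm: uniform}]
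Let $\Phi$ be irreducible and let $Y_0\subseteq\dots\subseteq Y_N$ be a $\Phi$-chain of proper cores in $T$. By Lemma~\ref{lem: chains}, it suffices to bound $N$, and all the inclusions are strict. This settles the finite-dimensional case.

In the other case, every elliptic subgroup embeds in one of finitely many finitely generated abelian groups. So there is an $r\geq1$ such that every subgroup of a direct sum of at most $3B$ elliptic subgroups is generated by $r$ elements and has at most $r$ torsion elements. Put $M=2r+1$ and suppose that $N\geq(2B+1)(M+1)$. We will show that $\Phi$ is reducible.

\smallskip
\emph{Step 1: A subchain of constant shape.} Of a given ramp, $G\backslash Y_i$ contains no edge, a proper initial segment, or all edges. In the second case we call the segment a \emph{hair} and its upper endpoint a \emph{tip}. For each ramp the case changes at most twice as $i$ grows. After passing to $M+1$ consecutive terms and renumbering, we may assume that it never changes along $Y_0,\dots,Y_M$. Then $G\backslash Y_i$ is obtained from $G\backslash Y_0$ by lengthening hairs.

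For each component $\alpha$ of $G\backslash Y_0$ choose a component $Z^\alpha$ of $Y_0$ over it, and let $H^\alpha_i$ be the stabilizer of the component of $Y_i$ that contains $Z^\alpha$. The stabilizer of a vertex of $Z^\alpha$ over a tip fixes no other point of $Z^\alpha$, so it is maximal elliptic in $H_0^\alpha$. Lengthening a hair is thus a leaf extension as in Lemma~\ref{lem: leaf}(2). Consequently $\kappa(H_i^\alpha)$ is independent of $i$, and the conjugacy classes of maximal elliptic subgroups of $H_i^\alpha$ have representatives $K_i^\beta$ with
$$K_0^\beta\leq K_1^\beta\leq\dots\leq K_M^\beta,\qquad H_i^\alpha=\langle H_0^\alpha,\ K_i^\beta\mid\beta\text{ belongs to }\alpha\rangle.$$
The group $E^\beta=E_{H_i^\alpha}(K_i^\beta)$ is independent of $i$. If $\beta$ does not come from a tip, $K_i^\beta$ is independent of $i$ too. If $\beta$ comes from a tip, then $E^\beta\neq K_0^\beta$. Indeed, each intersection in the definition of $E_{H_0^\alpha}(K_0^\beta)$ fixes a downward edge at the tip, and all these edges have the same stabilizer, a proper subgroup of the abelian group $K_0^\beta$.

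\smallskip
\emph{Step 2: The action on the groups $K_i^\beta$.} The chain defines a self-map $\alpha\mapsto\alpha'$ of the finite set of components, together with automorphisms $\Psi_\alpha$ in the outer class of $\Phi$ such that $\Psi_\alpha(H_0^\alpha)\leq H_1^{\alpha'}$. A hyperbolic element stabilizes at most one component of a core, so $\Psi_\alpha(H_i^\alpha)\leq H_{i+1}^{\alpha'}$ for all $i<M$. From now on we consider only the components $\alpha$ in one periodic cycle, and the indices $\beta$ belonging to them. There are at most $3B$ such indices, since each $K_0^\beta$ is the stabilizer of a vertex of $Z^\alpha$ over a corner or a tip.

By Lemma~\ref{lem: factors}, $\kappa$ is nondecreasing around the cycle, hence constant. The same lemma then provides, for each $\beta$ belonging to $\alpha$, an index $\beta'$ belonging to $\alpha'$ and an automorphism $\psi_\beta$ such that
$$\psi_\beta(K_0^\beta)\leq K_1^{\beta'},\qquad\psi_\beta(E^\beta)=E^{\beta'},$$
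where $\psi_\beta$ is $\Psi_\alpha$ followed by conjugation by an element of $H_1^{\alpha'}$.

We claim that $\psi_\beta(K_i^\beta)\leq K_{i+1}^{\beta'}$ for all $i<M$. We may assume that $\beta$ comes from a tip. Any $h\in\psi_\beta(K_i^\beta)$ lies in $H_{i+1}^{\alpha'}$ and centralizes $\psi_\beta(K_0^\beta)$. If $h\notin K_{i+1}^{\beta'}$ then
$$\psi_\beta(K_0^\beta)\leq K_{i+1}^{\beta'}\cap hK_{i+1}^{\beta'}h^{-1}\leq E^{\beta'}=\psi_\beta(E^\beta),$$
which contradicts $E^\beta\neq K_0^\beta$.

\smallskip
\emph{Step 3: Invariant subgroups.} Let $P_i=\bigoplus_\beta K_i^\beta$ and $E=\bigoplus_\beta E^\beta$, written additively. The maps $\psi_\beta$ combine to a homomorphism $\psi\colon P_{M-1}\to P_M$ with $\psi(P_i)\leq P_{i+1}$ and $\psi(E)\leq E$. For $i\leq 2r$ let
$$Q_i=P_1+\psi P_1+\dots+\psi^iP_1\leq P_{i+1}.$$
By the Cayley-Hamilton theorem, $\psi|_E$ satisfies a monic integer polynomial $q$ of degree $r$. As $E$ has finite index in $P_1$, the group $q(\psi)P_1$ is torsion. Hence $Q_i=Q_{i-1}+\Tor(Q_i)$ for $r\leq i\leq2r$. The torsion subgroup can grow fewer than $r$ times, so $Q_i=Q_{i-1}$ for some such $i$. This group is $\psi$-invariant, and it is a direct sum $\bigoplus_\beta Q^\beta$ because $\psi$ maps summands into summands. Thus
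$$K_1^\beta\leq Q^\beta\leq K_M^\beta,\qquad\psi_\beta(Q^\beta)\leq Q^{\beta'}.$$
Let $H^\alpha$ be generated by $H_0^\alpha$ and the $Q^\beta$ with $\beta$ belonging to $\alpha$. Then $H^\alpha$ contains $H_1^\alpha$, and it follows that $\Psi_\alpha(H^\alpha)\leq H^{\alpha'}$.

\smallskip
\emph{Step 4: An invariant subforest.} For each $\beta$ with $Q^\beta\neq K_0^\beta$, consider the part of the ramp above the corresponding tip of $G\backslash Y_0$. Replace it by a lower edge with group $K_0^\beta$, a vertex with group $Q^\beta$, and an upper edge with group $Q^\beta$. Elementary collapses reduce both the old and the new path to a single edge with group $K_0^\beta$, so the elliptic subgroups are unchanged. The new tree is minimal, since $Q^\beta$ is contained in the group of the old top edge. Hence it lies in $\D$.

The components $\alpha$ of our cycle, together with the new lower edges, lift to a proper essential $G$-invariant subforest. Its component stabilizers are the conjugates of the groups $H^\alpha$. By Lemma~\ref{lem: chains}(2), $\Phi$ is reducible.
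\end{proof}

\section{Displacement functions}
\label{sec: displacement}

\subsection{Descent at a uniform rate}

The next proposition holds for all $\D$ and $\Phi$. Its point is that $\varepsilon$ does not depend on the number of edges of $G\backslash T$.

\begin{prop}\label{prop: descent}
For all $\Lambda\geq1$ and $n\geq2$ there is an $\varepsilon>0$ with the following property. If $T\in\PD$ satisfies $\lambda:=\sigma(T,T\Phi)\leq\Lambda$ and $\sigma(T,T\Phi^n)<\lambda^n$, then there is a $T'\in\PD$ with
$$\widetilde\Phi(T')+\varepsilon\,d_{Lip}(T,T')<\widetilde\Phi(T).$$
\end{prop}

\begin{proof}
Let $f\colon T\to T\Phi$ be an optimal map and write $l=l_T$. Let $L_j$ be the set of hyperbolic $g$ with $l(\Phi^jg)=\lambda^jl(g)$, and let $Y_j$ be the union of their axes. We have $L_1\supseteq L_2\supseteq\dots\supseteq L_n=\emptyset$. For $1\leq j<n$ we will define a function $\chi_j$ that detects $L_j$.

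In each ramp not contained in $G\backslash Y_j$, call the lowest edge outside $G\backslash Y_j$ \emph{$j$-marked}. Call a turn at a vertex \emph{$j$-marked} if some $f^i$ with $i\leq j$ maps its two directions to the same direction, and neither of them is the upward direction at a vertex other than a corner. For hyperbolic $g$ let $\chi_j(g)$ be the number of $j$-marked edges plus twice the number of $j$-marked turns along a fundamental domain of $A_g$. We claim that
\begin{equation}\label{eq: chi}
\chi_j(g)=0\iff g\in L_j,\qquad\text{and}\qquad\chi_j(g)\leq8B\ \text{ if $g$ is a candidate.}
\end{equation}

If $g\in L_j$ then $A_g\subseteq Y_j$ and $f^j$ is injective on $A_g$, so $\chi_j(g)=0$. Conversely, suppose that $\chi_j(g)=0$. A line that leaves $Y_j$ crosses a $j$-marked edge, so $A_g\subseteq Y_j$. Hence $f^j$ is a homothety of ratio $\lambda^j$ on each edge of $A_g$. Suppose that $A_g$ contains the upward edge at a vertex $v$ that is not a corner. Then so does the axis of an element of $L_j$. As $G_v$ is transitive on the downward directions, $f^j$ identifies none of them with the upward one. The other turns of $A_g$ are not folded by $f^j$ because they are not $j$-marked. So $f^j|_{A_g}$ is a homothety and $g\in L_j$.

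A fundamental domain of a candidate crosses at most $2B$ marked edges and visits corners at most $2B$ times. Any other marked turn on it consists of two downward directions, and so accounts for two crossings of the lowest edge of a ramp. There are at most $B$ such turns. This proves \eqref{eq: chi}.

Put $a_j=(1+8B\Lambda)^{n-1-j}$ and $a=a_1+\dots+a_{n-1}$, so that
$$a_j=1+8B\Lambda\sum_{i>j}a_i.$$
For small $\eta>0$, fold each turn by the length $\eta\sum a_j$, summed over the $j$ for which it is $j$-marked. This is a folding function, because the $j$-marked turns define an increasing sequence of equivalence relations on directions. Likewise, shorten the middle third of each edge by $\eta\sum a_j$, summed over the $j$ for which it is $j$-marked. Let $S\in\D$ be the minimal subtree of the result. By (F1),
$$l_S=l-\eta\sum_ja_j\chi_j.$$
Away from the corners we fold only downward directions. By (F2) and (F3), the covolume of $S$ is therefore at least $1-3Ba\eta$.

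Every candidate $g$ of $S$ is a candidate of $T$, as one sees by counting crossings of middle thirds. If $g\in L_j\setminus L_{j+1}$ with $1\leq j<n$, then $\Phi g\notin L_j$, and \eqref{eq: chi} gives
$$l_S(\Phi g)-\lambda\,l_S(g)\leq-\eta a_j+8B\Lambda\eta\sum_{i>j}a_i=-\eta.$$
The pair $(l(g),l(\Phi g))$ takes finitely many values on candidates. So there is a $\delta>0$ with $l(\Phi g)\leq\lambda\,l(g)-\delta$ for all candidates $g\notin L_1$. For these,
$$l_S(\Phi g)-\lambda\,l_S(g)\leq-\delta+8B\Lambda a\eta\leq-\eta$$
once $\eta$ is small. Since $l_S(g)\leq2$, Corollary~\ref{cor: candidates} yields $\sigma(S,S\Phi)\leq\lambda-\eta/2$.

Let $T'$ be $S$ rescaled to covolume 1. Then $\widetilde\Phi(T')\leq\widetilde\Phi(T)-\eta/(2\Lambda)$. As $l_S\leq l$, we also have $d_{Lip}(T,T')\leq-\log(1-3Ba\eta)\leq4Ba\eta$ for small $\eta$. Thus $\varepsilon=1/(10B\Lambda a)$ is as required.
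\end{proof}

\subsection{Existence of minima}

In this subsection $\Phi$ is uniformly irreducible, with constant $N$. Let $T\in\PD$ satisfy $\sigma(T,T\Phi)\leq\Lambda$, and put $\Theta=(1+\Lambda+\dots+\Lambda^N)^{-1}$. Comparing volumes in Definition~\ref{de: uniform} gives $l_T(g)\geq\Theta$ for all hyperbolic $g$. By $(*)$, two crossings of the same orbit of oriented edges by a geodesic are then at least $\Theta$ apart. So for all hyperbolic $g$,
\begin{equation}\label{eq: thick}
l_T(g)\geq\Theta\qquad\text{and}\qquad\|c_T(g)\|_\infty\leq 2\,l_T(g)/\Theta.
\end{equation}

\begin{prop}\label{prop: dimension}
Suppose that $\D$ is locally finite and $\Phi$ is uniformly irreducible. Let $T_0\in\PD$ and $\Lambda,R\geq1$. Then the trees $T\in\PD$ with $\sigma(T,T\Phi)\leq\Lambda$ and $\sigma(T_0,T)\leq R$ have a bounded number of orbits of edges.
\end{prop}

\begin{proof}
All bounds and constants in this proof are independent of $T$. Fix a vertex stabilizer $K_*$ of $T_0$. For subgroups $K$ commensurable with $K_*$ let
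$$h(K)=\log[K:K\cap K_*]-\log[K_*:K\cap K_*].$$
Then $h(K')-h(K)=\log[K':K]$ whenever $K\leq K'$. Differences of values of $h$ are preserved by $\Phi$ and by conjugation. Hence there are a constant $c$ and a homomorphism $\mu\colon G\to\mathbb R$ with
$$h(\Phi K)=h(K)+c,\qquad h(gKg^{-1})=h(K)+\mu(g).$$
We have $\mu\circ\Phi=\mu$, and $\mu$ vanishes on elliptic elements. Choose a $\Lambda$-Lipschitz representative $f$ on $T$ and an equivariant $R$-Lipschitz map $\rho\colon T_0\to T$. Fix $y_0\in T_0$ and let $x_0=\rho(y_0)$.

\smallskip
\emph{Step 1: There is a $C_1$ with $|\mu(g)|\leq C_1l_T(g)$ for all $g$.} Fix $g_1,\dots,g_b\in G$ that project to a basis of $H_1(G\backslash T;\Z)$, a quotient of $G$ that does not depend on $T$. A maximal tree in $G\backslash T$ gives a second basis. By \eqref{eq: thick}, the coordinates of any $g$ in the second basis are at most $2l_T(g)/\Theta$ in absolute value. Since $l_T(g_i)\leq R\,l_{T_0}(g_i)$, the change of basis lies in a fixed finite subset of $\mathrm{GL}_b(\Z)$. So the coordinates of $g$ in the first basis are bounded by a constant times $l_T(g)$, and the claim follows.

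It implies that
$$p(x)=\inf_{g\in G}\big(\mu(g)+C_1d(x,gx_0)\big)$$
is a $C_1$-Lipschitz function on $T$ with $p(x_0)=0$ and $p(gx)=p(x)+\mu(g)$. Thus $u(x)=h(G_x)-p(x)$ is $G$-invariant.

\smallskip
\emph{Step 2: There is a $C_2\geq0$ with $u(f(x))\geq u(x)-C_2$ for all $x$.} Fix a basis $\gamma_1,\gamma_2$ of a free subgroup that acts freely. Each $\gamma_i$ moves $x_0$ by at most $R\,d(y_0,\gamma_iy_0)$, and it moves $f(x_0)$ by at most $\Lambda R\,d(y_0,\Phi^{-1}(\gamma_i)y_0)$. So both points lie at bounded distance from both axes $A_{\gamma_i}$. These axes overlap in length at most $l_T(\gamma_1)+l_T(\gamma_2)$, for otherwise a commutator of $\gamma_1$ and $\gamma_2^{\pm1}$ would fix a point. Hence $d(x_0,f(x_0))$ is bounded.

The function $p\circ f-p$ is $G$-invariant, $C_1(\Lambda+1)$-Lipschitz, and bounded at $x_0$. As $T$ has covolume 1, it is bounded everywhere. Finally, $\Phi(G_x)\leq G_{f(x)}$ gives $h(G_{f(x)})\geq h(G_x)+c$.

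\smallskip
\emph{Step 3: The oscillation of $u$ is bounded.} The function $y\mapsto h(G_y)-p(\rho(y))$ on $T_0$ is $G$-invariant. Evaluating it on a fixed compact set that meets all orbits shows that its absolute value is at most some constant $C_3$. Since $\rho$ is surjective and $G_y\leq G_{\rho(y)}$, we get $u\geq-C_3$.

Let $x\in T$. Suppose first that the fixed set of $G_x$ lies in the ball of radius 3 about $x$. The group $G_x$ fixes some $y\in T_0$, and hence also $\rho(y)$. Therefore
$$u(x)\leq h(G_y)-p(\rho(y))+3C_1\leq\inf u+2C_3+3C_1.$$
Otherwise $G_x$ fixes a segment of length 3 that starts at $x$, and $u\geq u(x)-3C_1$ along it. Since the covolume is 1, the segment passes through some orbit of interior points of edges at least three times, hence twice with the same orientation. By $(*)$ it contains a fundamental domain of an axis, so $u\geq u(x)-3C_1$ on this axis. Uniform irreducibility and Step 2 now give $\inf u\geq u(x)-3C_1-NC_2$. In both cases $u(x)-\inf u$ is bounded.

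\smallskip
A ramp has length at most 1, so by Step 3 the function $h(G_x)=u(x)+p(x)$ varies by a bounded amount along a lift of it. This function is nondecreasing along the ramp and jumps by at least $\log2$ at each interior vertex. So each of the at most $B$ ramps has boundedly many edges.
\end{proof}

\begin{prop}\label{prop: minimum}
Suppose that $\PD$ is finite-dimensional or consists of locally finite trees, and that $\Phi$ is uniformly irreducible. For all $T_0\in\PD$ and $\varepsilon>0$, the function
$$F(T)=\widetilde\Phi(T)+\varepsilon\,d_{Lip}(T_0,T)$$
attains its minimum on $\PD$.
\end{prop}

\begin{proof}
Both terms of $F$ are nonnegative, so both are bounded along a minimizing sequence $(T_k)_{k\geq1}$. By hypothesis or by Proposition~\ref{prop: dimension}, we may assume that all $T_k$ have the same number of orbits of edges. Number these orbits and let $v_k$ be the vector of their lengths. By \eqref{eq: thick}, the sets
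\begin{gather*}
\{(c_{T_k}(g),c_{T_k}(\Phi g))\mid g\text{ a candidate of }T_k\},\\
\{(c_{T_0}(g),c_{T_k}(g))\mid g\text{ a candidate of }T_0\}
\end{gather*}
consist of uniformly bounded integer vectors. After passing to a subsequence, both sets are independent of $k$ and $v_k$ converges to a vector $v$. By Corollary~\ref{cor: candidates}, these sets and $v_k$ determine both terms of $F(T_k)$. So we may replace $T_k$ by the simplicial $G$-tree $T_1$ with edge lengths $v_k$.

Let $T$ be obtained by giving $T_1$ the edge lengths $v$ and collapsing the edges of length 0. By \eqref{eq: thick}, the collapsed forest contains no axis. By $(*)$ its components are bounded, so their stabilizers are elliptic and $T\in\PD$. Since $l_{T_k}\to l_T$ pointwise, Corollary~\ref{cor: candidates} gives $F(T)\leq\lim F(T_k)$.
\end{proof}

\subsection{Train track representatives}

Let $f$ be a representative on $T$ that is a homothety of ratio $\lambda$ on each edge. For directions $d,d'$ at the same point, write $d\sim_jd'$ if $Df^j(d)=Df^j(d')$. These are $G$-invariant equivalence relations that increase with $j$, and we call their classes \emph{$j$-gates}. The \emph{index} of a turn $(d,d')$ is the least $j$ with $d\sim_jd'$, or $\infty$ if there is none. If $1<j\leq\infty$ then $f$ maps turns of index $j$ to turns of index $j-1$.

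\begin{prop}\label{prop: gates}
Under the assumptions of Proposition~\ref{prop: minimum}, there are a tree $T\in\PD$ and a representative $f$ on $T$ such that $f$ is a homothety of ratio $\lambda=\sigma(T,T\Phi)$ on each edge, and every point of $T$ has at least two $j$-gates for every $j$.
\end{prop}

\begin{proof}
Fix $T_0\in\PD$, let $N$ be as in Definition~\ref{de: uniform}, and put $m=4B^2$. Let $\varepsilon$ be given by Proposition~\ref{prop: descent} for $\Lambda=\sigma(T_0,T_0\Phi)$ and $n=N+m$. Let $T$ be any minimum point of $F$, let $\lambda=\sigma(T,T\Phi)$, and let $f$ be any $\lambda$-Lipschitz representative on $T$.

From $F(T)\leq F(T_0)$ we get $\lambda\leq\Lambda$. By the triangle inequality, a tree $T'$ as in Proposition~\ref{prop: descent} would satisfy $F(T')<F(T)$. Hence $\sigma(T,T\Phi^n)=\lambda^n$, and $f^n$ is a homothety of ratio $\lambda^n$ on some axis $A$. The translates of the axes $A,f(A),\dots,f^N(A)$ cover $T$, and $f^m$ is a homothety of ratio $\lambda^m$ on each of them. We conclude:
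\begin{itemize}
\item[$(**)$] For every minimum point $T$ of $F$ and every $\sigma(T,T\Phi)$-Lipschitz representative $f$ on $T$, the map $f$ is a homothety of ratio $\sigma(T,T\Phi)$ on each edge, and every point has at least two $m$-gates.
\end{itemize}

Suppose that some $x\in T$ has only one $k$-gate, and choose $x$ and $k$ with $k$ minimal. We claim that for any two directions $d,d'$ at $x$, the directions $Df^m(d)$ and $Df^m(d')$ lie in the same $G$-orbit. If not, then for $1\leq i\leq m$ the directions $Df^i(d)$ and $Df^i(d')$ lie in different orbits and in the same $(k-1)$-gate. If $f^i(x)$ were not a corner, one of them would point upward and the other downward. Then $f^i(x)$ would have only one $(k-1)$-gate, contrary to the choice of $k$. So these $m$ turns project to ordered pairs of distinct directions at corners of $G\backslash T$. There are fewer than $m$ such pairs, so one is repeated. The projected sequence is therefore eventually periodic and consists of pairs of distinct directions forever. This contradicts $d\sim_kd'$ and proves the claim.

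Choose $\eta>0$ so small that $f$ maps the initial segment of length $\eta$ of each oriented edge into a single edge. If $x$ is not a vertex, also require $\eta$ to be less than its distance to the vertices. For a turn of index $j\leq k-1$ whose directions lie in the same orbit, put $\omega=\eta\lambda^{-j}$. Put $\omega=0$ on all other turns. For small $\eta$ this is a folding function. Every vertex has at least two $(k-1)$-gates, so $T^\omega$ is minimal by (F2). It has covolume 1 by (F3), and hence
$$d_{Lip}(T,T^\omega)=0.$$

A folded turn of index 1 is identified by $f$ along its whole folded length. A folded turn of index $j>1$ is mapped to a turn of index $j-1$ whose directions lie in the same orbit. This turn is based at a vertex and is folded $\lambda$ times as far. So $f$ descends to a $\lambda$-Lipschitz representative $f'$ on $T^\omega$. Neither term of $F$ increases from $T$ to $T^\omega$. Thus $T^\omega$ is again a minimum point, and $\sigma(T^\omega,T^\omega\Phi)=\lambda$.

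Every direction at $\pi(x)$ is the image of a direction at $x$. By the claim, any two of the directions $Df^m(d)$ are equal or identified by $\pi$. So $\pi(x)$ has only one $m$-gate for $f'$, which contradicts $(**)$.
\end{proof}

Let $T$, $f$, and $\lambda$ be as in Proposition~\ref{prop: gates}. All iterates of $f$ are injective on edges. Call a point of $T$ \emph{preperiodic} if its image in $G\backslash T$ has finite forward orbit under the induced map $\bar f$. The vertices that are not preperiodic have a simple form. Such a vertex $v$ is mapped by some $f^i$ into the interior of an edge, whose two directions are fixed by $\Phi^i(G_v)$. So for all large $j$ there are exactly two $j$-gates at $v$, and each is $G_v$-invariant.

\begin{lem}\label{lem: finite}
The finite indices of turns are bounded, and preperiodic points are dense in $T$.
\end{lem}

\begin{proof}
Turns of finite index are based at vertices. If $T$ is locally finite, there are finitely many orbits of them. If $\PD$ is finite-dimensional, fix $J$ and fold each turn of index $j\leq J$ by $\eta2^{-j}$. By (F2) the result lies in $\D$. For each index $j\leq J$ that occurs, it has a branch point at distance $\eta2^{-j}$ from the image of the vertex set of $T$. These branch points lie in different orbits, so only finitely many indices occur.

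Suppose that $\lambda>1$. Each nondegenerate segment in an edge has an iterated image that contains an edge $e_0$. In the same way we find edges $e_1,e_2,\dots$ such that an iterated image of $e_i$ contains $e_{i+1}$. Two of them lie in the same orbit. This gives a periodic point of $\bar f$, which pulls back to a preperiodic point in the given segment.

Suppose that $\lambda=1$. Then $\bar f$ is a surjective 1-Lipschitz self-map of a compact metric space, hence an isometry. It has finite order unless $G\backslash T$ is a circle and $\bar f$ is an irrational rotation. In that case no vertex is preperiodic, so every turn whose directions lie in the same orbit has finite index, say at most $J$. As $T$ is irreducible, there is a hyperbolic $g\in[G,G]$. A fundamental domain of the axis of $\Phi^ig$ projects to a null-homotopic loop in the circle, so the axis takes such a turn. Hence $l_T(\Phi^{i+J}g)<l_T(\Phi^ig)$ for all $i$. This is impossible, since $l_T$ takes finitely many values in each bounded interval.
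\end{proof}

\begin{thm}\label{thm: criterion}
Let $\PD$ be a projectivized deformation space of irreducible $G$-trees that is finite-dimensional or consists of locally finite trees. Every uniformly irreducible $\Phi\in\Out_\D(G)$ is represented by a train track map $f'\colon T'\to T'\Phi$ that maps vertices to vertices after a subdivision of $T'$. Moreover, $\widetilde\Phi(T')=\inf\widetilde\Phi=\log\theta(\Phi)$.
\end{thm}

\begin{proof}
Let $T$, $f$, and $\lambda$ be as in Proposition~\ref{prop: gates}, and let $\eta>0$ be small. For each $j$ that occurs as a finite index and each $j$-gate at a vertex, choose $G$-invariantly a length in the interval
$$[\,\eta(3\lambda)^{-j},\ 2\eta(3\lambda)^{-j}\,].$$
By Lemma~\ref{lem: finite} there are finitely many choices to make, and we can arrange that the point at the chosen distance along one direction of the gate is preperiodic. For a turn of finite index $j$, let $\omega$ be the length chosen for the $j$-gate containing it. Let $\omega=0$ on turns of infinite index. Then $\omega$ is a folding function, and $T'=T^\omega$ is minimal by (F2).

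A turn $(d,d')$ of index 1 is identified by $f$ along more than its folded length. If its index is finite and greater than 1, then $\omega(Df(d),Df(d'))>\lambda\,\omega(d,d')$. Hence $f$ descends to a $\lambda$-Lipschitz representative $f'$ on $T'$.

Call a turn of $T'$ \emph{good} if it is the image of a turn of infinite index. Every direction of $T'$ belongs to a good turn, and $f'$ maps good turns to good turns. A turn that is not good consists of two outward directions at the end of a folded segment. By the strict inequalities above, $f'$ identifies these directions. So the good turns are exactly the legal turns of $f'$. In particular, $f'$ is linear of slope $\lambda$ on each edge, maps edges to legal paths, and maps legal turns to legal turns.

Applying $(*)$ to a legal ray gives a legal axis, so $\sigma(T',T'\Phi^n)=\lambda^n$ for all $n$. Thus $f'$ is optimal and is a train track map. Moreover, $\lambda=\theta(\Phi)$, so $T'$, rescaled to covolume 1, minimizes $\widetilde\Phi$.

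The ends of the folded segments are preperiodic for $f'$ by construction. A vertex $v$ of $T$ that is not preperiodic has two $G_v$-invariant gates, each of which has been folded to a single direction. So $\pi(v)$ is redundant. Hence all vertices of $T'$ are preperiodic, and we subdivide $T'$ along their forward orbits.
\end{proof}

\begin{thm}[Existence of train track representatives]\label{thm: main}
Let $\PD$ be a projectivized deformation space of irreducible $G$-trees. Suppose that $(a)$ $\PD$ is finite-dimensional, or $(b)$ its trees are locally finite and have finitely generated abelian vertex stabilizers. Then every irreducible $\Phi\in\Out_\D(G)$ is represented by a train track map $f\colon T\to T\Phi$. The tree $T$ minimizes $\widetilde\Phi$, and $f$ can be chosen to map vertices to vertices after a subdivision of $T$.
\end{thm}

\begin{proof}
Combine Theorems~\ref{thm: uniform} and \ref{thm: criterion}.
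\end{proof}

The edge lengths of the subdivided tree form a positive eigenvector of the transition matrix of $f$. So $\theta(\Phi)$ is the spectral radius of a nonnegative integer matrix, and in particular an algebraic integer.

\begin{ex}\label{ex: GBS}
Let $G$ act minimally and irreducibly on a tree with all vertex and edge stabilizers isomorphic to $\Z^n$. For $n=1$ these are the nonsolvable GBS groups. The tree is locally finite, and its deformation space satisfies $\Out_\D(G)=\Out(G)$ by \cite[Proposition~8.6]{GL07}. By Theorem~\ref{thm: main}$(b)$, every irreducible automorphism of $G$ is represented by a train track map.

For $n=1$, an automorphism that is fully irreducible in Papin's sense is irreducible in ours \cite[Section~1.2]{Pa22a}, and so is its inverse. Both therefore have train track representatives that map vertices to vertices, as is assumed in \cite[Theorem~1]{Pa22b}.
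\end{ex}

\section{A parabolic irreducible automorphism}
\label{sec: example}

\begin{thm}\label{thm: parabolic}
There are a $3$-generated group $G$, a deformation space $\D$ of irreducible $G$-trees with nilpotent vertex stabilizers, and $\Phi\in\Out_\D(G)$ such that all positive powers of $\Phi$ are irreducible and $\theta(\Phi)$ is transcendental. This automorphism is parabolic and has neither a train track nor a relative train track representative in $\D$.
\end{thm}

We construct a pair $(G,\Phi)$ for each real number $x\in(\frac12,1)$, and show that $\theta(\Phi)$ determines the digits of an expansion of $x$ in the golden base.

\subsection{The construction}

Let $\tau=(1+\sqrt5)/2$. For $u<v$ in $\Z[\tau]$ put $u*v=u-(1-x)(v-u)$, and let $X$ be the set of all these numbers. Note that $u*v<u$ and $x=1*2\in X$. Let $V$ and $W$ be the $\mathbb F_2$-vector spaces with bases $(a_u)_{u\in\Z[\tau]}$ and $(c_w)_{w\in X}$. Define a bilinear map $\beta\colon V\times V\to W$ by $\beta(a_u,a_v)=c_{u*v}$ if $u<v$, and $\beta(a_u,a_v)=0$ otherwise. Then $P=V\times W$ is a nilpotent group under
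$$(a,c)(a',c')=(a+a',\,c+c'+\beta(a,a')).$$
The $c_w$ are central involutions, and $[a_u,a_v]=c_{u*v}$ for $u<v$.

The \emph{level} of a nontrivial element of $P$ is the largest subscript occurring in its two coordinates. It is invariant under conjugation, because $u*v<u$. The identity and the elements of level at most 0 form a subgroup $K$. For $r\in\Z[\tau]$, subtracting $r$ from all subscripts is an automorphism $k\mapsto k^{[r]}$ of $P$. So is multiplying all subscripts by the unit $\tau$, and this automorphism maps $K$ onto itself. Let
$$G=\langle K,s,t\mid s^{-1}ks=k^{[1]},\ t^{-1}kt=k^{[\tau]}\ \ (k\in K)\rangle.$$

The group $G$ is generated by $a_0$, $s$, and $t$. Indeed, each $a_u\in K$ is conjugate under $\langle s,t\rangle$ to $a_{u-i-j\tau}$ for all $i,j\geq0$, and hence to $a_0$. Each $c_w\in K$ is conjugate under $\langle s\rangle$ to $c_{w-i}$, which for large $i$ is a commutator of two elements $a_u,a_v\in K$.

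Let $T$ be the Bass-Serre tree, with edges of length 1, let $o$ be the vertex with stabilizer $K$, and let $\D$ be the deformation space of $T$. The free group $\langle s,t\rangle$ acts freely, so $T$ is irreducible. For $y\in X$ define
$$p_y=s\,c_{y-1}\,s^{-1}\quad(0<y\leq1),\qquad q_y=t\,c_{y-\tau}\,t^{-1}\quad(0<y\leq\tau).$$
These are involutions that centralize $K$, since $K$ lies in $sKs^{-1}$ and in $tKt^{-1}$. Let $\Phi$ act on $K$ by multiplying subscripts by $\tau$, and put
\begin{equation}\label{eq: subst1}
\Phi(s)=t,\qquad\Phi(t)=s\,p_x\,t.
\end{equation}
This respects the relations because $\tau^2=\tau+1$. One computes
\begin{equation}\label{eq: subst2}
\Phi(p_y)=q_{\tau y},\qquad
\Phi(q_y)=\begin{cases}p_{\tau y}&\text{if }\tau y\leq1,\\ s\,p_x\,q_{\tau y-1}\,p_x\,s^{-1}&\text{if }\tau y>1.\end{cases}
\end{equation}
Similarly, dividing subscripts by $\tau$ and setting $t\mapsto s$ and $s\mapsto ts^{-1}q_{x/\tau}$ defines an endomorphism of $G$. It maps $p_x$ to $q_{x/\tau}$, and it follows by evaluating on generators that it is inverse to $\Phi$. As $\Phi(K)=K$, we have $\Phi\in\Out_\D(G)$.

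\subsection{Irreducibility}

\begin{lem}\label{lem: example irreducible}
All positive powers of $\Phi$ are irreducible.
\end{lem}

\begin{proof}
Define $\ell\colon G\to\mathbb R$ by $\ell(K)=0$, $\ell(s)=1$, and $\ell(t)=\tau$, so that $\ell\circ\Phi=\tau\ell$. Call $\ell(g)$ the \emph{height} of the vertex $go$. If $h\neq1$ fixes $go$, let $\lev(h)$ be the sum of $\ell(g)$ and the level of $g^{-1}hg$. This does not depend on the choice of $g$ in $gK$. By the relations it takes the same value at adjacent fixed vertices, so it is well defined. The vertices fixed by $h$ have height at least $\lev(h)$. Conversely, a neighbor of a fixed vertex is fixed whenever its height is at least $\lev(h)$. Clearly $\lev(\Phi h)=\tau\lev(h)$.

For hyperbolic $g$ with $\ell(g)=0$, let $\low(g)$ be the least height of a vertex of $A_g$. The representative of $\Phi$ that fixes $o$ and is linear on edges multiplies heights of vertices by $\tau$. It maps each edge to a path that never drops below the image of the lower endpoint. Hence $\low(\Phi g)\geq\tau\low(g)$. The same reasoning applies to $\Phi^{-1}$, so $\low(\Phi g)=\tau\low(g)$.

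Suppose that a representative of a positive power of $\Phi$ on some $T'\in\D$ preserves a proper essential $G$-invariant subforest. It maps components that contain an axis into such components, of which there are finitely many orbits. So the stabilizer $H$ of one of them, say $Z$, satisfies $\Psi(H)\leq H$, where $\Psi=\gamma\,\Phi^k(\cdot)\,\gamma^{-1}$ for some $k\geq1$ and $\gamma\in G$.

The image of $H$ in $H_1(G\backslash T';\Z)=\Z^2$ is $H_1(H\backslash Z;\Z)$. It is invariant under a power of $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, so its rank is 0 or 2. If the rank were 2, then $G\backslash T'$ would have a vertex of valence 1, because $H\backslash Z$ is a proper subgraph. The group of this vertex would be maximal elliptic. But there are no maximal elliptic subgroups, since $K$ is properly contained in $sKs^{-1}$.

So $H\backslash Z$ is a tree, and $H$ is generated by finitely many elliptic subgroups. Hence $\ell(H)=0$, and $H$ acts cocompactly on its minimal subtree $T_H\subseteq T$. Heights are therefore bounded on $T_H$. It follows that $\lev$ is bounded above on the nontrivial elliptic elements of $H$, and that $\low$ is bounded below on its hyperbolic elements. The automorphism $\Psi$ transforms both quantities by the expanding map $r\mapsto\tau^kr+\ell(\gamma)$. If $r_0$ is the fixed point of this map, iterating $\Psi$ shows that $\lev\leq r_0$ and $\low\geq r_0$ on $H$. Thus all vertices of $T_H$ have height at least $r_0$, and every elliptic element of $H$ fixes $T_H$ pointwise. Then $H$ acts trivially on $T_H$, although it contains a hyperbolic element.
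\end{proof}

\subsection{The growth rate}

\begin{lem}\label{lem: example growth}
The map $x\mapsto\theta(\Phi)$ is injective on $(\frac12,1)$.
\end{lem}

\begin{proof}
Regard \eqref{eq: subst1} and \eqref{eq: subst2} as a substitution on words in the letters $s^{\pm1}$, $t^{\pm1}$, $p_y$, $q_y$. Each letter $z$ determines the geodesic $[o,zo]$, of length 1 for $s^{\pm1},t^{\pm1}$ and of length 2 for $p_y,q_y$. Label a direction at a vertex by 1 if it ascends an $s$-edge, by 2 if it ascends a $t$-edge, and by 0 if it descends. The directions at the two ends of $[o,zo]$ have the labels
$$s:(1,0),\qquad t:(2,0),\qquad p_y:(1,1),\qquad q_y:(2,2),$$
reversed for inverses. Call a word \emph{admissible} if the two labels at each junction differ. An admissible word describes a geodesic in $T$. The image of each letter is admissible, and its end labels are those of the letter with 1 and 2 interchanged. So the substitution preserves admissibility.

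Let $U_n$ and $V_n$ be the lengths of the geodesics described by $\Phi^n(s)$ and $\Phi^n(p_x)$. The powers of $s$ are admissible, so $l_T(\Phi^ns)=U_n$. Considering the representative of $\Phi^n$ that fixes $o$, we get $U_n\leq\sigma(T,T\Phi^n)\leq U_{n+1}$. Hence $\theta(\Phi)=\lim U_n^{1/n}$.

Let $z_0=p_x$, and let $z_{j+1}$ be the middle letter of $\Phi(z_j)$. Let $I$ be the set of $j$ for which $\Phi(z_j)$ has five letters. The subscripts $y_j\in(0,\tau]$ of the $z_j$ satisfy $y_{j+1}=\tau y_j-1$ if $j\in I$, and $y_{j+1}=\tau y_j$ otherwise. It follows that $I$ is infinite and that
$$x=e(1/\tau),\qquad\text{where}\quad e(\zeta)=\sum_{j\in I}\zeta^{j+1}.$$
Also $1\in I$, because $\tau^2x>1$.

With $C_n=U_n+V_n$ we have $U_0=U_1=1$ and
$$U_{n+2}=U_{n+1}+C_n,\qquad V_n=2+2\sum_{j\in I,\,j<n}C_{n-1-j}.$$
The generating series thus satisfy $(1-\zeta)U=1+\zeta^2C$ and $V=2/(1-\zeta)+2eC$. Adding gives
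$$C(\zeta)\Big(1-\frac{\zeta^2}{1-\zeta}-2e(\zeta)\Big)=\frac3{1-\zeta}.$$
The series $\zeta^2/(1-\zeta)+2e(\zeta)$ has nonnegative coefficients. So the common radius of convergence $\zeta_0=1/\theta(\Phi)$ of $C$ and $U$ is the unique point of $(0,1)$ at which this series equals 1. Since $e(\frac12)>\frac14$, we have $\zeta_0<\frac12$.

Now $\zeta_0$ determines the value $e(\zeta_0)$. As $\zeta_0<\frac12$, this value determines the set $I$, and $I$ determines $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: parabolic}]
By Lemma~\ref{lem: example growth}, $\theta=\theta(\Phi)$ is transcendental for all but countably many $x$. Fix such an $x$. The positive powers of $\Phi$ are irreducible by Lemma~\ref{lem: example irreducible}.

Suppose that $S\in\PD$ minimizes $\widetilde\Phi$, and let $\lambda=\sigma(S,S\Phi)$. Proposition~\ref{prop: descent} gives $\sigma(S,S\Phi^n)=\lambda^n$ for all $n$, so $\lambda=\theta$. The pair $(c_S(g),c_S(\Phi g))$ takes finitely many values on candidates. By Corollary~\ref{cor: candidates}, the restriction of $\exp\widetilde\Phi$ to the open simplex of $S$ is thus a maximum of finitely many quotients of integral linear forms in the edge lengths. By the Tarski-Seidenberg theorem its minimum $\lambda$ is algebraic, a contradiction. So $\Phi$ is parabolic, and in particular it has no train track representative.

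Finally, suppose that $f$ is a relative train track map in the sense of \cite{BH92,Ly22} that represents $\Phi$ on a subdivision of some $S\in\D$. Let $\nu$ be the spectral radius of its transition matrix. Counting edges gives $1\leq\theta\leq\nu$. If $\nu>1$, take an edge $[v,w]$ in a stratum with eigenvalue $\nu$. No edges of this stratum cancel when $f^n([v,w])$ is tightened, so $d(f^nv,f^nw)$ grows at exponential rate at least $\nu$. On the other hand, $f^k$ is at bounded distance from a $\sigma(S,S\Phi^k)$-Lipschitz map, so this rate is at most $\sigma(S,S\Phi^k)^{1/k}$ for every $k$. Hence $\theta=\nu$ is algebraic, again a contradiction.
\end{proof}

\end{document}
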